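\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Def}{\mathit{Def}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dorf}[2]{[\![#1,#2]\!]}
\newcommand{\Lie}{\mathsf{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Semiregularity and obstructions for\\ generalized complex branes}
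\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the obstructions to deforming a (rank 1) brane $\B$ on a generalized complex (GC) manifold. Collier proved that there are none if the deformations of $\B$ are locally trivializable and $H^2(\B)=0$. We remove the first hypothesis and weaken the second. Closed forms near the brane impose algebraic and differential equations on the first obstruction, and $\B$ is unobstructed whenever these have no nonzero solution. In particular, there is a semiregularity theorem for all GC branes. For compact semiregular branes we construct actual families, and give a period criterion for the brane to survive a deformation of the GC structure. Finally, we show that every complex algebraic singularity is the deformation space of a compact brane on a symplectic manifold.
\end{abstract}

\section{Introduction}

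A compact complex submanifold $Z$ of a complex manifold $X$ moves, to first order, along the holomorphic sections of its normal bundle $NZ$. Kodaira \cite{K} showed that all these motions are unobstructed when $H^1(Z;NZ)=0$. This hypothesis is restrictive: it fails, for instance, for every smooth curve on a K3 surface. The classical remedy, which goes back to Severi and Kodaira--Spencer, is to test the obstructions against closed forms on $X$.

\begin{theorem}[Bloch \cite{Bl}]\label{bloch}
Let $Z$ be a complex submanifold of dimension $d$ in a projective manifold $X$. Suppose that for each nonzero $\alpha\in H^1(Z;NZ)$ there is a closed $(d+1,d-1)$-form $\psi$ on $X$ with $\int_Z\alpha\lrcorner\psi\neq0$. Then $Z$ is unobstructed, and it deforms along any smooth projective family through $X$ in which its class stays of Hodge type.
\end{theorem}

Generalized complex geometry \cite{H}\cite{G} contains complex and symplectic geometry as special cases. A \emph{brane} $\B=(Z,\mathcal L)$ on a GC manifold $(X,\J)$ is a submanifold with a Hermitian line bundle and unitary connection, subject to a compatibility condition with $\J$. Examples include complex submanifolds, Lagrangians with flat bundles, and the coisotropic branes of Kapustin and Orlov \cite{KO}. Each brane has a Lie algebroid cohomology ring $H^\bullet(\B)$. Collier \cite{Co} constructed a deformation functor $\Def_\B$ on real Artin algebras, confirmed the prediction of \cite{KM} that its tangent space is $H^1(\B)$, and proved an analogue of Kodaira's theorem.

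\begin{theorem}[{Collier \cite[Theorem 4]{Co}}]\label{collier}
If $\B$ has locally trivializable deformations and $H^2(\B)=0$, then $\Def_\B$ is unobstructed.
\end{theorem}

He left open the problems of extending this to arbitrary branes and of sharpening it. We address both.

The structure $\J$ splits the complex forms on $X$ into eigenbundles $U^p$, and we put $\F^p=U^p\oplus U^{p+2}\oplus\cdots$. A \emph{test form of weight $p$} is a closed section $\psi$ of $\F^p$ defined near $Z$ (see Definition \ref{test} for supports and orientations). It gives a linear functional
\[T_\psi:H^p(\B)\to\C,\qquad T_\psi(\alpha)=\int_Ze^F\wedge(\alpha\cdot\psi),\]
where $F$ is the curvature of $\mathcal L$ and the dot is Clifford multiplication. We call $\B$ \emph{semiregular} if the test forms of weight $2$ separate $H^2(\B)$. The forms of even weight define a cone
\[\N(\B)=\{\alpha\in H^2(\B):T_\psi(\alpha^k)=0\text{ for all }k\geq1\text{ and all }\psi\text{ of weight }2k\}.\]
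Our strongest criterion also uses the products of $H^2(\B)$ with $H^1(\B)$.

\begin{definition}\label{admissible}
A homogeneous real polynomial map $\kappa:H^1(\B)\to H^2(\B)$ of degree at least $2$ is \emph{admissible} if, for all $k\geq1$, $j\geq0$ and every test form $\psi$ of weight $2k+j$, the differential $j$-form on $H^1(\B)$ whose value at $h$ is
\begin{equation}\label{jform}
(w_1,\dots,w_j)\mapsto T_\psi\big(\kappa(h)^k\,w_1\cdots w_j\big)
\end{equation}
is closed (on every finite dimensional subspace).
\end{definition}

For $j=0$ this says that $\kappa$ takes values in $\N(\B)$. For $j>0$ it is a system of differential equations on $\kappa$.

\begin{theorem}\label{main}
Let $\B$ be any brane on any GC manifold.
\begin{enumerate}[(1)]
\item The obstructions of $\Def_\B$ lie in $H^2(\B)$, and are annihilated by $T_\psi$ for every test form $\psi$ of weight $2$.
\item If $\Def_\B$ is obstructed, its first obstruction is a nonzero admissible map.
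\end{enumerate}
Hence $\Def_\B$ is unobstructed under any of the following conditions, each of which implies the next:
\textup{(a)}~$H^2(\B)=0$;
\textup{(b)}~$\B$ is semiregular;
\textup{(c)}~$\N(\B)=\{0\}$;
\textup{(d)}~every admissible map is zero.
\end{theorem}

No compactness, regularity or K\"ahler assumption is made. Condition (b) holds for all Lagrangian branes, for compact space-filling branes of K\"ahler type on symplectic manifolds, and for all compact branes on generalized Calabi--Yau manifolds of real dimension four. In \S\ref{examples} we also give a brane that satisfies (d) but not (c).

For compact branes, condition (c) produces actual deformations, and $\J$ may be allowed to vary. This extends the second half of Theorem \ref{bloch}.

\begin{theorem}\label{families}
Let $\B$ be compact, and let $\J_t$ be a smooth finite dimensional family of GC structures with $\J_0=\J$. For $a=1,\dots,r$, let $\psi_{a,t}$ be a smooth family of test forms for $\J_t$ of weight $2k_a>0$. Suppose that the polynomials $T_{\psi_{a,0}}(\alpha^{k_a})$ have no common zero $\alpha\neq0$ in $H^2(\B)$. Then, for small $t$, there is a brane for $\J_t$ close to $\B$ if and only if
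\begin{equation}\label{periods}
\int_Ze^F\wedge\psi_{a,t}=0\qquad(a=1,\dots,r).
\end{equation}
For such $t$, the branes close to $\B$ are parameterized by the small Lie algebroid $1$-cocycles of $\B$. In particular, if $\N(\B)=\{0\}$, then $\B$ lies in a smooth family of branes on $(X,\J)$ whose Kodaira--Spencer map is an isomorphism onto $H^1(\B)$.
\end{theorem}

Test forms always extend along $\J_t$ when $\J$ is symplectic, and so do global test forms on a compact generalized K\"ahler manifold (Proposition \ref{persistence}).

One might hope for more: either that branes on symplectic manifolds are always unobstructed, as Lagrangian ones are, or that $H^\bullet(\B)$ and the functionals $T_\psi$ give a necessary and sufficient criterion. Both statements are false.

\begin{theorem}\label{murphy}
\begin{enumerate}[(1)]
\item Let $(Y,0)$ be a pointed complex scheme of finite type, and let $\widehat Y(A)$ be its set of $(A\otimes\C)$-points centered at $0$. There is a compact brane $\B$ on a symplectic manifold and a smooth morphism $\widehat Y\to\Def_\B$ that is bijective on tangent spaces.
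\item There are two compact branes on symplectic $6$-manifolds with the same cohomology ring and the same functionals $T_\psi$, of which exactly one is obstructed.
\end{enumerate}
\end{theorem}

Several of our ideas come from complex geometry. The principle that ambient cohomology annihilates obstructions is developed in \cite{Cl}\cite{M}\cite{IM}, and for sheaves and categories in \cite{BF}\cite{Pr}\cite{Pe}. We take from \cite{IM} the use of the Hodge filtration, rather than its graded pieces, to avoid a degeneration hypothesis. Clemens \cite[\S13]{Cl} integrates forms over families of submanifolds, which is a precursor of the case $j>0$ of \eqref{jform}. The case $(k,j)=(2,0)$ is modeled on the isotropy of the obstruction cone on Calabi--Yau fourfolds, which is combined with semiregularity in \cite{BKP}. The case $(k,j)=(1,1)$ reflects the brane superpotential of \cite{Ma}. In GC geometry, Cavalcanti \cite{Ca} showed that the class of a brane is of Hodge type, and Baraglia \cite{Ba} studied the variation of the Hodge filtration. Kirchhoff-Lukat and Zambon \cite{KZ} study actual deformations of certain branes on symplectic manifolds, allowing the class of $F$ to vary.

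\subsection{Organization of the paper}
In \S\ref{forms} we fix conventions and construct the functionals $T_\psi$. In \S\ref{defect} we measure the failure of a deformation to be a brane, and prove two identities for this defect. They give Theorem \ref{main} in \S\ref{formal} and Theorem \ref{families} in \S\ref{smooth}. Applications are in \S\ref{examples}, and Theorem \ref{murphy} is proved in \S\ref{obstructed}.

\section{Branes and differential forms}\label{forms}

\subsection{Basic definitions}
The facts in this subsection can be found in \cite{G} and \cite{Co}. Let $\dim X=2n$. The bundle $\TT X=TX\oplus T^\vee X$ has the projection $\pi$ to $TX$, and the pairing and Dorfman bracket
\[\la\xi+a,\eta+b\ra=\tfrac12(a(\eta)+b(\xi)),\qquad
\dorf{\xi+a}{\eta+b}=[\xi,\eta]+\Lie_\xi b-\iota(\eta)da.\]
The $+i$-eigenbundle $L$ of $\J$ is maximal isotropic and involutive. We identify $\bar L$ with $L^\vee$ using $2\la\cdot,\cdot\ra$, and write $\delta_L$ for the Lie algebroid differential.

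Let $Z\subset X$ be a closed embedded submanifold, let $\rho$ denote the pull-back of forms to $Z$, and let $\B=(Z,\mathcal L)$ have curvature $F$. The generalized tangent bundle
\[\TT\B=\{\xi+a\in\TT X|_Z:\xi\in TZ,\ \rho(a)=\iota(\xi)F\}\]
is maximal isotropic, and the sections of $\TT X$ that restrict into $\TT\B$ are closed under the bracket. The pair $\B$ is a brane if $\J$ preserves $\TT\B$. Then $\TT\B\otimes\C=\ell\oplus\bar\ell$, where $\ell$ is a Lie subalgebroid of $L$ of rank $n$ over $Z$. We write $(C^\bullet,\delta)$ for its complex $C^\infty(\Lambda^\bullet\ell^\vee)$, and $H^\bullet(\B)$ for the cohomology. This complex is elliptic, because $\pi(\ell)+\pi(\bar\ell)=TZ\otimes\C$.

Restriction $\Lambda^\bullet L^\vee|_Z\to\Lambda^\bullet\ell^\vee$ intertwines $\delta_L$ and $\delta$, and its kernel is the ideal generated by $\bar\ell$. The map $\mu(x)=2\la x,\cdot\ra|_\ell$ induces a real linear isomorphism $\TT X|_Z/\TT\B\to\ell^\vee$.

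Elements of $\TT X$ act on forms by $(\xi+a)\cdot\psi=\iota(\xi)\psi+a\wedge\psi$. The forms annihilated by $L$ make up a line bundle $K$, and
\[\Lambda^\bullet T^\vee X\otimes\C=\bigoplus_pU^p,\qquad U^{n-j}=\Lambda^j\bar L\cdot K\cong\Lambda^jL^\vee\otimes K.\]
Here $\bar L$ acts by exterior multiplication and $L$ by contraction. It follows that
\begin{equation}\label{filtration}
\F^{n-j}=\operatorname{span}\{x_1\cdots x_j\cdot K:x_i\in\TT X\otimes\C\}.
\end{equation}
We have $d=\partial+\bar\partial$, where $\partial$ raises $p$ by one and $\bar\partial$ lowers it by one. The complex $(U^\bullet,\bar\partial)$ is elliptic, and for $\beta\in C^\infty(\Lambda^qL^\vee)$
\begin{equation}\label{leibniz}
\bar\partial(\beta\cdot\psi)=\delta_L\beta\cdot\psi+(-1)^q\beta\cdot\bar\partial\psi.
\end{equation}

\subsection{Test forms}
For a form $\psi$ on $X$, let $\lambda(\psi)$ be the component of $e^F\wedge\rho(\psi)$ of top degree on $Z$. Since $F$ is closed, $\lambda(d\psi)$ is exact. The next lemma is pointwise; compare \cite{Ca} for part (2).

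\begin{lemma}\label{lambda}
\begin{enumerate}[(1)]
\item $\lambda(x\cdot\psi)=0$ for $x\in\TT\B$. Hence $\lambda(\alpha\cdot\psi)$ is well defined for $\alpha\in\Lambda^\bullet\ell^\vee$, using any extension of $\alpha$ to $L$.
\item $\lambda$ vanishes on $U^p$ for $p\neq0$. For $0\neq\varphi\in K$, the map $\alpha\mapsto\lambda(\alpha\cdot\varphi)$ is nonzero on $\Lambda^n\ell^\vee$.
\item If $\alpha\in\Lambda^q\ell^\vee$ and $\psi\in\F^{q+j}$, then
$\lambda(\alpha\cdot x_1\cdots x_j\cdot\psi)=\lambda(\alpha\,\mu(x_1)\cdots\mu(x_j)\cdot\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x=\xi+a\in\TT\B$ we have $e^F\wedge\rho(x\cdot\psi)=\iota(\xi)(e^F\wedge\rho(\psi))$, which has no component of top degree. This gives (1). Thus the nonzero map $\lambda$ factors through $\Lambda^\bullet\ell^\vee\otimes K$. It kills all contractions with elements of $\ell$, and these span the part of degree less than $n$. This gives (2). In (3), split each $x_i$ into its components in $L$ and $\bar L$. A term containing an $L$-component lies in $\F^2$, so it is killed by $\lambda$.
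\end{proof}

\begin{definition}\label{test}
Extend the orientation local system $\mathfrak o$ of $Z$ to a tubular neighborhood. A \emph{test form of weight $p$} is a closed section $\psi$ of $\F^p\otimes\mathfrak o$ on a neighborhood of $Z$, whose support meets $Z$ in a compact set. For $\alpha\in C^p$ we put $T_\psi(\alpha)=\int_Z\lambda(\alpha\cdot\psi)$.
\end{definition}

\begin{lemma}\label{descends}
$T_\psi$ vanishes on $\delta C^{p-1}$.
\end{lemma}
\begin{proof}
The component $\psi_p\in U^p$ of $\psi$ is $\bar\partial$-closed. Extend $\beta\in C^{p-1}$ to a section of $\Lambda^{p-1}L^\vee$. By Lemma \ref{lambda} and \eqref{leibniz},
\[\lambda(\delta\beta\cdot\psi)=\lambda(\bar\partial(\beta\cdot\psi_p))=\lambda(d(\beta\cdot\psi_p)),\]
and Stokes' theorem applies.
\end{proof}

\begin{ex}
For a complex manifold, $U^p$ consists of the forms of type $(a,b)$ with $a-b=p$. For a complex submanifold with the trivial bundle,
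\[H^2(\B)=H^2(Z;\mathcal O)\oplus H^1(Z;NZ)\oplus H^0(Z;\Lambda^2NZ).\]
On the middle summand, the forms of weight $2$ give the pairing of Theorem \ref{bloch}.
\end{ex}

\section{The defect of a deformation}\label{defect}

A diffeomorphism $f$ and a real $1$-form $u$ define a symmetry $g=e^uf^*$ of $\TT X$, as in \cite[\S2]{Co}. We let it act on forms by $g\psi=e^{du}\wedge f^*\psi$, so that $g(x\cdot\psi)=gx\cdot g\psi$. The pair $\B\cdot g$ is obtained by embedding $Z$ through $f$ and adding $\rho(u)$ to the connection form. It is a brane for $\J$ exactly when $g\cdot\J=g\J g^{-1}$ preserves $\TT\B$. We may therefore keep $\B$ fixed and move the GC structure.

The same holds formally. Put $V=C^\infty(\TT X)$. For a local Artin $\R$-algebra $A$ with maximal ideal $\m$ and residue field $\R$, let $G_A=\{e^x:x\in V\otimes\m\}$ be the group of formal symmetries of \cite[\S6]{Co}. An element $x=\xi+a$ acts on $V$ by $\dorf{x}{\cdot}$, and on forms by
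\[\Lie_x\psi=d(x\cdot\psi)+x\cdot d\psi=\Lie_\xi\psi+da\wedge\psi.\]
The identity $[\Lie_x,y\,\cdot]=\dorf xy\cdot$ shows that the two actions are compatible.

Now let $\J'$ be either a GC structure close to $\J$ near $Z$, or $g\cdot\J$ with $g\in G_A$. In the second case all bundles are tensored with $A$. The $+i$-eigenbundle of $\J'$ is a graph
\[L'=\{v+\iota(v)\varepsilon:v\in L\},\qquad\varepsilon\in C^\infty(\Lambda^2L^\vee).\]
In the Clifford algebra, $e^{-\varepsilon}ve^{\varepsilon}=v+\iota(v)\varepsilon$. So the canonical line of $\J'$ is $e^{-\varepsilon}\cdot K$, and by \eqref{filtration} its filtration is $e^{-\varepsilon}\cdot\F^p$. If $\J'=g\cdot\J$, this filtration also equals $g\F^p$.

\begin{definition}
The \emph{defect} of $\J'$ is the restriction $\Phi=\varepsilon|_\ell\in C^2$. When $\J'=g\cdot\J$ we denote it by $\Phi(g)$.
\end{definition}

\begin{proposition}\label{identities}
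\begin{enumerate}[(1)]
\item $\J'$ preserves $\TT\B$ if and only if $\Phi=0$.
\item In a local frame of $\ell$ we have $\delta\Phi=R(\Phi)$, where $R$ is a linear differential operator of order at most one. Its coefficients are polynomials without constant term in the $1$-jet of $\varepsilon$ along $Z$.
\item If $\phi\in\F^{2k}$, then
\begin{equation}\label{period identity}
\lambda(e^{-\varepsilon}\cdot\phi)=\sum_{q\geq k}\frac{(-1)^q}{q!}\lambda(\Phi^q\cdot\phi).
\end{equation}
\item $\Phi(e^x)$ is a formal power series in $x$ with linear term $-\delta\mu(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\Phi=0$ exactly when $\iota(v)\varepsilon\in\bar\ell$ for all $v\in\ell$. In that case the graph of $\varepsilon$ over $\ell$ and its conjugate span $\TT\B\otimes\C$, which is therefore $\J'$-invariant. Conversely, if $\TT\B$ is invariant, then $L'\cap(\TT\B\otimes\C)$ is a direct summand of $L'$ of rank $n$. The isomorphism $L'\to L$ given by projection maps it into $\ell$, hence onto $\ell$. So $\iota(v)\varepsilon\in\bar\ell$ for $v\in\ell$.

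(2) Put $N(x,y,z)=2\la\dorf xy,z\ra$. We use the standard identities
\begin{equation}\label{courant}
\dorf xy+\dorf yx=2d\la x,y\ra,\qquad N(x,y,z)+N(x,z,y)=2\pi(x)\la y,z\ra.
\end{equation}
For sections $v_i$ of $L$ and $\beta$ of $\Lambda^2L^\vee$, write $\beta_i=\iota(v_i)\beta$. Then
\begin{align*}
N(\beta_1,v_2,v_3)&=\pi(v_3)\beta(v_1,v_2)-\pi(v_2)\beta(v_1,v_3)+\beta(v_1,\dorf{v_2}{v_3}),\\
N(v_1,\beta_2,v_3)&=\pi(v_1)\beta(v_2,v_3)-\beta(v_2,\dorf{v_1}{v_3}),\\
N(v_1,v_2,\beta_3)&=\beta(v_3,\dorf{v_1}{v_2}),
\end{align*}
and the sum of these is $\delta_L\beta(v_1,v_2,v_3)$.

Let the $v_i$ extend sections of $\ell$. Using a fixed splitting of $\ell\subset L|_Z$ and a tubular neighborhood, extend $\Phi$ to a section $\beta$ whose $1$-jet along $Z$ is linear in the $1$-jet of $\Phi$. Put $y_i=v_i+\iota(v_i)(\varepsilon-\beta)$. Along $Z$ the $y_i$ lie in $\TT\B\otimes\C$, so $N(y_1,y_2,y_3)$ vanishes on $Z$. The sections $y_i+\beta_i$ lie in $L'$, so $N(y_1+\beta_1,y_2+\beta_2,y_3+\beta_3)=0$. Subtract these equations and expand. Every remaining term contains some $\beta_i$. The three terms displayed above give $\delta\Phi(v_1,v_2,v_3)$, and each other term has a further factor $\beta$ or $\varepsilon-\beta$. These other terms define $-R(\Phi)$.

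(3) Expand the exponential and apply Lemma \ref{lambda}. For $q<k$ the term $\varepsilon^q\cdot\phi$ lies in $\F^2$ and contributes nothing.

(4) Solving for the graph $e^xL$ order by order expresses $\varepsilon$ as a power series in $x$. Its linear term is $(v,w)\mapsto N(x,v,w)$, which by \eqref{courant} equals $-\delta_L(2\la x,\cdot\ra)(v,w)$.
\end{proof}

\section{Formal deformations and obstructions}\label{formal}

\subsection{The deformation functor}
We recall what we need from \cite[\S\S7--8]{Co}. An $A$-deformation of $\B$ consists of a formal embedding $\rho e^\xi$ and a deformation of the \v Cech data of $\mathcal L$. The set $\Def_\B(A)$ consists of the deformations compatible with $\J$, modulo three kinds of equivalence: formal diffeomorphisms of $Z$, gauge transformations, and the generalized Hamiltonian subgroup of $G_A$. All three preserve compatibility. The group $G_A$ acts on the right on deformations, respecting equivalences of the first two kinds. Finally, $[\mu(x)]\mapsto[\B\cdot e^{tx}]$ is a bijection $H^1(\B)\to\Def_\B(\R[t]/(t^2))$.

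Put $\M(A)=\{g\in G_A:\Phi(g)=0\}$. By Proposition \ref{identities}, $g\mapsto[\B\cdot g]$ is a morphism $\M\to\Def_\B$. In what follows $A'\to A$ is a small extension with kernel $I$. For $x\in V\otimes I$ the element $e^x$ is central in $G_{A'}$, and
\begin{equation}\label{change}
\Phi(g'e^x)=\Phi(g')-\delta\mu(x).
\end{equation}

\begin{lemma}\label{reduction}
\begin{enumerate}[(1)]
\item If $g\in\M(A)$, every lift of $[\B\cdot g]$ to $\Def_\B(A')$ is the class of a lift of $g$ to $\M(A')$. Thus $\M\to\Def_\B$ is smooth and surjective.
\item If $g'\in\M(A')$, $x\in V\otimes I$, and $\mu(x)$ is exact, then $[\B\cdot g'e^x]=[\B\cdot g']$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An equivalence is given by vector fields and functions with coefficients in $\m$, so it lifts to $A'$. The given class therefore has a representative $\hat\B$ that reduces to $\B\cdot g$ exactly. Let $g'\in G_{A'}$ be any lift of $g$. The embeddings of $\hat\B$ and $\B\cdot g'$ differ by a derivation $C^\infty(X)\to C^\infty(Z)\otimes I$, that is, by a vector field along $Z$. Their transition functions differ by an $I$-valued cocycle, which we remove by an $I$-valued gauge transformation. The connections then differ by a global $1$-form. Extending the vector field and the form to $X$ gives $x\in V\otimes I$ with $\hat\B\cong\B\cdot g'e^x$, and then $g'e^x\in\M(A')$. Surjectivity follows by induction on small extensions.

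(2) The description of the tangent space gives an equivalence of the first two kinds between $\B\cdot e^x$ and $\B\cdot e^y$, with $y\in V\otimes I$ Hamiltonian. Act by $g'$, and use that $e^x$ and $e^y$ are central.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $g\in\M(A)$, and lift it to $g'\in G_{A'}$. Then $\Phi(g')\in C^2\otimes I$, and it is closed by Proposition \ref{identities}(2). By \eqref{change} and Lemma \ref{reduction}, the class
\[[\Phi(g')]\in H^2(\B)\otimes I\]
is independent of the lift, and vanishes exactly when $[\B\cdot g]$ extends to $A'$. This is the obstruction class.

Let $\psi$ be a test form of weight $2$. Since $\Lie_x$ takes closed forms to exact ones without increasing supports,
\[\int_Z\lambda(g'\psi)=\int_Z\lambda(\psi)=0.\]
On the other hand, $g'\psi=e^{-\varepsilon}\cdot\phi$, where $\phi\in\F^2$ equals $\psi$ modulo the maximal ideal. By \eqref{period identity}, the integral is $-T_\psi(\Phi(g'))$. This proves part (1).

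For part (2), put $V_0=\ker\delta\mu$, and choose real linear splittings $V=V_0\oplus V_1$ and $C^2=\delta C^1\oplus W$. The map $\delta\mu:V_1\to\delta C^1$ is bijective. So for each $h\in V_0\otimes\m$ there is a unique $y(h)\in V_1\otimes\m$ such that
\[\mathsf k(h):=\Phi(e^{h+y(h)})\in W\otimes\m.\]
It is found order by order, and $y$ and $\mathsf k$ are power series with no terms of degree less than $2$. Thus
\[\M(A)\cong\{h\in V_0\otimes\m:\mathsf k(h)=0\}.\]
If $\mathsf k=0$, then $\M$ is unobstructed, and so is $\Def_\B$.

Otherwise, let $\kappa$ be the lowest nonzero homogeneous term of $\mathsf k$, of degree $d$. Proposition \ref{identities}(2) shows that $\kappa(h)$ is closed. Since it lies in $W$, it is exact only if it is zero. The element $e^{th}\in\M(\R[t]/(t^2))$ lifts to $\R[t]/(t^{d+1})$ exactly when $\kappa(h)=0$. By Lemma \ref{reduction}, this property depends only on $[\mu(h)]$. Hence, if we embed $H^1(\B)$ in $V_0$ by a real linear choice of representatives, $\kappa$ induces a nonzero polynomial map $H^1(\B)\to H^2(\B)$. We call it the \emph{first obstruction}. The next proposition completes the proof.

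\begin{proposition}
The first obstruction is admissible.
\end{proposition}
\begin{proof}
Fix a finite dimensional subspace $E\subset V_0$, with basis $b_i$ and coordinates $h_i$. We work with formal power series in the $h_i$. Put $x=h+y(h)$ and $g=e^x$. Let the $dh_i$ anticommute with $d$ and with Clifford multiplication, and put $D=d_E+d$, where $d_E=\sum dh_i\,\partial_i$. Then
\[Dx+xD=\Lie_x+S,\qquad S=\sum_idh_i\,(\partial_ix)\cdot{}.\]
This operator commutes with $D$. So for a test form $\psi$ of weight $2k+j$, the form $\Psi=\exp(\Lie_x+S)\psi$ is $D$-closed. Let $\Psi_j$ be its component of degree $j$ in the $dh_i$. Since $d_E\Psi_j=-d\Psi_{j+1}$, Stokes' theorem shows that
\[\Theta=\int_Z\lambda(\Psi_j)\]
is a closed formal $j$-form on $E$.

To compute $\Psi_j$, put
\[S(s)=e^{s\Lie_x}Se^{-s\Lie_x}=\sum_idh_i\,(e^{sx}\partial_ix)\cdot{}.\]
The operator $P(s)=e^{s(\Lie_x+S)}e^{-s\Lie_x}$ satisfies $P'(s)=P(s)S(s)$ and $P(0)=1$. Therefore
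\[\Psi_j=\int_{0\leq s_1\leq\dots\leq s_j\leq1}S(s_1)\cdots S(s_j)\,g\psi\ ds.\]
Now $g\psi\in e^{-\varepsilon}\cdot\F^{2k+j}$, and each Clifford factor lowers this filtration by one. So the coefficients of $\Psi_j$ lie in $e^{-\varepsilon}\cdot\F^{2k}$, and \eqref{period identity} applies to them. We have $\Phi(g)=\kappa(h)+O(h^{d+1})$, and at $h=0$
\[\Psi_j=\frac1{j!}\Big(\sum_idh_i\,b_i\Big)^j\cdot\psi.\]
Hence the coefficients of $\Theta$ have no terms of degree less than $kd$. By Lemma \ref{lambda}(3), the part of degree $kd$ is a nonzero constant times the form \eqref{jform}. Each homogeneous part of a closed form is closed.
\end{proof}

\section{Smooth families of branes}\label{smooth}

Let $Z$ be compact, and identify a tubular neighborhood with $NZ$. For a section $s=(\nu,a)$ of $NZ\oplus T^\vee Z$, let $g_s=e^af_\nu^*$, where $f_\nu$ is fiberwise translation by $\nu$ and $a$ is pulled back to $NZ$. Then $\B_s=\B\cdot g_s$ is supported on the graph of $\nu$ and has curvature $F+da$. By a pair \emph{close to $\B$} we mean $\B_s$ with $s$ smooth and small in the H\"older norm $C^{2,1/2}$. Since $NZ\oplus T^\vee Z$ is a complement to $\TT\B$, the map $\mu$ identifies it with $\ell^\vee$.

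\begin{proof}[Proof of Theorem \ref{families}]
Let $\Phi(t,s)$ be the defect of $g_s\cdot\J_t$, so that $\B_s$ is a brane for $\J_t$ exactly when $\Phi(t,s)=0$. Its value at a point is a smooth function of $t$ and the $1$-jet of $s$. Its derivative in $s$ at the origin is $-\delta$.

We first solve part of the equation by Kuranishi's method. Choose metrics, let $\mathsf H$ and $\mathsf G$ be the harmonic projection and Green operator of $(C^\bullet,\delta)$, and put $Q=\delta^*\mathsf G$. The map
\[\mathcal K_t(s)=(1-Q\delta)s-Q\Phi(t,s)\]
is smooth on $C^{2,1/2}$ sections, and its derivative in $s$ at the origin is the identity. It is therefore locally invertible, smoothly in $t$. Its first term is closed and its second is coexact, so $\mathcal K_t(s)$ is closed exactly when $\delta^*\Phi(t,s)=0$. The small solutions of this equation are thus the sections
\[s(t,h)=\mathcal K_t^{-1}(h),\qquad\delta h=0.\]
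They satisfy the quasilinear system $\delta\delta^*s-\delta^*\Phi(t,s)=\delta\delta^*h$. This system is elliptic near the origin, where its linearization is the Laplacian. By elliptic regularity, $s(t,h)$ is smooth when $h$ is, and depends smoothly on finite dimensional parameters. It remains to show that $\Phi=\Phi(t,s(t,h))$ vanishes exactly when \eqref{periods} holds.

Fix $q>\max(1,\dim Z)$, let $\|\cdot\|$ be the Sobolev $W^{1,q}$ norm, and put $\epsilon=|t|+\|s\|_{C^{2,1/2}}$ and $\eta=\mathsf H\Phi$. Below, $c$ denotes constants independent of $(t,h)$. The $1$-jet of $\varepsilon$ along $Z$ is $O(\epsilon)$, and in particular $\|\eta\|\leq c\epsilon$. Since $\delta^*\Phi=0$, the elliptic estimate and Proposition \ref{identities}(2) give
\[\|\Phi-\eta\|\leq c\|\delta\Phi\|_{L^q}\leq c\epsilon\|\Phi\|.\]
For small $\epsilon$, the Sobolev embedding then gives
\begin{equation}\label{estimate}
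\sup|\Phi-\eta|\leq c\epsilon\|\eta\|.
\end{equation}

By homotopy invariance, the period in \eqref{periods} equals $\int_Z\lambda(g_s\psi_{a,t})$. We have $g_s\psi_{a,t}=e^{-\varepsilon}\cdot\phi$, where $\phi\in\F^{2k_a}$ and $\phi=\psi_{a,0}+O(\epsilon)$ along $Z$. So \eqref{period identity} and \eqref{estimate} give
\[\int_Z\lambda(\psi_{a,t})=\frac{(-1)^{k_a}}{k_a!}T_{\psi_{a,0}}(\eta^{k_a})+O(\epsilon\|\eta\|^{k_a}).\]
If $\Phi=0$, the periods vanish. Conversely, suppose that they vanish and $\eta\neq0$. Then all the polynomials $T_{\psi_{a,0}}(\alpha^{k_a})$ are $O(\epsilon)$ at $\alpha=\eta/\|\eta\|$. They have no common zero on the compact unit sphere of harmonic forms, so this is impossible for small $\epsilon$. Hence $\eta=0$, and $\Phi=0$ by \eqref{estimate}.

For the last assertion, take $\J_t=\J$. Since $H^2(\B)$ is finite dimensional, finitely many test forms cut out $\N(\B)$. The required family is $\B_{s(0,h)}$ with $h$ harmonic.
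\end{proof}

\begin{proposition}\label{persistence}
A test form $\psi$ of weight $p$ extends to a smooth family of test forms for $\J_t$ in each of the following cases.
\begin{enumerate}[(1)]
\item $\J$ comes from a symplectic form $\omega$.
\item $X$ is compact, $Z$ is oriented, $\psi$ is defined on all of $X$, and
$\sum_p\dim H^p_{\bar\partial}(X)=\dim H^\bullet(X;\C)$.
\end{enumerate}
\end{proposition}
The equality in (2) holds for generalized K\"ahler manifolds, by the Hodge decomposition of \cite{G2}.
\begin{proof}
(1) Near $Z$, and for small $t$, the line $K_t$ is spanned by $e^{c_t}$, where $c_t$ is a closed complex $2$-form and $c_0=i\omega$. By \eqref{filtration},
\begin{equation}\label{symplectic filtration}
\F_t^p=e^{c_t}\wedge(\Lambda^{n-p}\oplus\Lambda^{n-p-2}\oplus\cdots).
\end{equation}
So we may take $\psi_t=e^{c_t-c_0}\wedge\psi$.

(2) The complex $\cdots\to\F_t^{p+1}\to\F_t^p\to\cdots$ with differential $d$ is elliptic. Indeed, for a nonzero real covector $a$ there is $v\in L_t$ with $2\la v,a\ra=1$. If $\phi\in\F_t^p$ and $a\wedge\phi=0$, then $\phi=a\wedge(v\cdot\phi)$ with $v\cdot\phi\in\F_t^{p+1}$.

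Let $f_t^p$ be the dimension of its cohomology at $\F_t^p$, and let $b_t^p=\dim H^p_{\bar\partial_t}(X)$. The quotient complex $\F_t^\bullet/\F_t^{\bullet+2}$ is $(U_t^\bullet,\bar\partial_t)$, so $f_t^p\leq f_t^{p+2}+b_t^p$. We have $f_t^p=0$ for $p>n$, and for $p\ll0$ we recover the even and odd de Rham cohomology. By semicontinuity,
\[\dim H^\bullet(X;\C)\leq\sum_pb_t^p\leq\sum_pb_0^p=\dim H^\bullet(X;\C).\]
All the inequalities used are therefore equalities, and each $f_t^p$ is constant. So the harmonic sections of $\F_t^p$ form a smooth bundle \cite{KS}. Write $\psi$ as a harmonic section plus $d\beta$ with $\beta\in\F_0^{p+1}$, and extend the harmonic section and $\beta$ separately.
\end{proof}

\begin{rem}
In case (2), suppose that the global test forms cut out the cone $\{0\}$. Theorem \ref{families} then says that $\B$ deforms to $\J_t$ exactly when its class stays of Hodge type, meaning that $\int_Z\lambda$ kills all closed sections of $\F_t^2$ on $X$.
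\end{rem}

\section{Examples: generalized Calabi--Yau and symplectic manifolds}\label{examples}

\subsection{Generalized Calabi--Yau manifolds}
Suppose that $K$ has a closed nowhere vanishing section $\varphi$ \cite{H}, and that $Z$ is compact and oriented. Then $\varphi$ is a test form of weight $n$. By Lemma \ref{lambda}, $\lambda(\alpha\beta\cdot\varphi)$ pairs $\Lambda^q\ell^\vee$ perfectly with $\Lambda^{n-q}\ell^\vee$. By Lemma \ref{descends}, $\delta$ is its own transpose up to sign. Ellipticity therefore gives a perfect pairing
\begin{equation}\label{serre}
H^q(\B)\times H^{n-q}(\B)\to\C,\qquad(\alpha,\beta)\mapsto T_\varphi(\alpha\beta).
\end{equation}

\begin{corollary}\label{four}
Every compact brane on a generalized Calabi--Yau manifold of real dimension four is semiregular, and hence unobstructed.
\end{corollary}
\begin{proof}
We first show that $\delta f=0$ forces a function $f$ to be locally constant. Let $v_j$ be the anchors of a local frame of $\ell$. The operator $\Delta=\sum(v_j\bar v_j+\bar v_jv_j)$ is real and elliptic. The imaginary vector field $\sum[v_j,\bar v_j]$ can be written as $w-\bar w$, where $w$ is the anchor of a section of $\ell$. Since $v_jf=wf=0$, we get $(\Delta+w+\bar w)f=0$. The strong maximum principle applies to $\re f$ and $\im f$.

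If $Z$ is oriented, \eqref{serre} now shows that locally constant multiples of $\varphi$ separate $H^2(\B)$. Otherwise, pass to the double cover of a tubular neighborhood that orients $Z$. Pull-back is injective on $H^2(\B)$, and test forms push forward by summing over the sheets.
\end{proof}

For oriented $Z$, \eqref{serre} shows that $H^2(\B)\neq0$ here, so Theorem \ref{collier} never applies.

\begin{rem}
For $n=3$, \eqref{serre} identifies $H^2(\B)$ with $H^1(\B)^\vee$, and the case $(k,j)=(1,1)$ of \eqref{jform} says that the first obstruction is the gradient of a polynomial. For $n=4$, the cone $\N(\B)$ is isotropic for a nondegenerate quadratic form, so a compact oriented brane with $\dim H^2(\B)\leq1$ is unobstructed.
\end{rem}

\subsection{Coisotropic branes}
Let $\J$ come from a symplectic form $\omega$, so that $L=\{\xi-i\iota(\xi)\omega\}$. The anchor identifies $\ell$ with the kernel of $\Omega=F+i\rho(\omega)$. Thus $\dim Z=n+2m$, where $2m$ is the rank of $\Omega$, and $\Omega^m$ generates the top exterior power of the annihilator of $\ell$. Hence $\alpha\mapsto\Omega^m\wedge\alpha$ is a well defined injective map from $C^\bullet$ to the de Rham complex of $Z$. For $\alpha\in\Lambda^p\ell^\vee$ and a form $\gamma$ of degree $n-p$, Lemma \ref{lambda}(3), applied to covectors, gives
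\begin{equation}\label{symplectic pairing}
\lambda\big(\alpha\cdot(e^{i\omega}\wedge\gamma)\big)=\frac{\Omega^m}{m!}\wedge\alpha\wedge\rho(\gamma).
\end{equation}
By \eqref{symplectic filtration}, the functionals $T_\psi$ are exactly the integrals of \eqref{symplectic pairing}, where $\gamma$ is a closed, compactly supported, $\mathfrak o$-valued form on $Z$. Poincar\'e duality then gives
\[\N(\B)=\{\alpha\in H^2(\B):[\Omega^m\wedge\alpha^k]=0\text{ in }H^\bullet(Z;\C)\text{ for all }k\geq1\}.\]

\begin{corollary}
If this cone is $\{0\}$, then $\B$ is unobstructed. If moreover $Z$ is compact, then $\B$ deforms to a nearby member $e^{c_t}$ of a smooth family exactly when $[F+\rho(c_t)]^{m+1}=0$ in $H^\bullet(Z;\C)$.
\end{corollary}
\begin{proof}
Apply Theorems \ref{main} and \ref{families} with $\psi_t=e^{c_t}\wedge\gamma$. The periods are multiples of $\int_Z(F+\rho(c_t))^{m+k}\wedge\gamma$ with $k\geq1$, which gives sufficiency. On a brane for $\J_t$, the class $[F+\rho(c_t)]$ has a representative of rank $2m$, which gives necessity.
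\end{proof}

For a Lagrangian brane $m=0$, and semiregularity is automatic. If $Z=X$, then $\Omega$ is a holomorphic symplectic form and $H^2(\B)=H^{0,2}(X)$. When this complex manifold is compact K\"ahler, $\Omega^m$ maps $H^{0,2}$ isomorphically onto $H^{2m,2}\subset H^{2m+2}(X;\C)$. So $\B$ is again semiregular.

\subsection{Torus bundles}\label{torus}
The following construction is a special case of one in \cite{KZ}. Let $(M,\Omega)$ be a compact holomorphic symplectic manifold with $[\re\Omega]$ integral. Let $Z\to M$ be a principal $r$-torus bundle, with connection forms $\theta_i$ and curvatures $e_i$. The form
\[\omega=\im\Omega+d\Big(\sum y_i\theta_i\Big)\]
is symplectic on a neighborhood $X$ of $Z\times\{0\}$ in $Z\times\R^r$, and $Z$ is a brane with $F=\re\Omega$. The generators of the torus action are sections of $\ell$, so by averaging the invariant cochains compute $H^\bullet(\B)$. They form the complex
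\begin{equation}\label{model}
\Lambda(\theta_1,\dots,\theta_r)\otimes\Omega^{0,\bullet}(M),\qquad\delta\theta_i=e_i^{0,2}.
\end{equation}

\begin{proposition}
There is a compact brane that satisfies condition \textup{(d)} of Theorem \ref{main} but not condition \textup{(c)}.
\end{proposition}
\begin{proof}
Let $M=\C^4/\Z[i]^4$, with coordinates $z_1,z_2,w_1,w_2$ and $\Omega=4\sum dz_a\wedge dw_a$. Let $\Gamma=\Z/4$ act by $(z,w)\mapsto(iz,-iw)$. Choose four line bundles whose curvatures are a basis of the constant real $(1,1)$-forms in $z$. Replace each by the tensor product of its $\Gamma$-translates, so that $\Gamma$ acts on it and stabilizers act trivially on fibers. Then twist one of these actions by a faithful character. Now $\Gamma$ acts freely on the associated torus bundle and preserves the connection. We make $\mathcal L$ equivariant by the same tensor construction, and let $\B$ be the quotient brane.

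Take complex combinations $\theta_{ab}$ of the connection forms with $d\theta_{ab}=dz_a\wedge d\bar z_b$. By \eqref{model}, $H^\bullet(\B)=\Lambda(\theta_{ab},d\bar z_b,d\bar w_c)^\Gamma$. So
\[H^1(\B)=\Big\{\sum h_{ab}\theta_{ab}\Big\},\qquad H^2(\B)=\Lambda^2H^1(\B)\oplus\operatorname{span}(d\bar z_b\,d\bar w_c).\]
The class $\alpha=d\bar z_1\,d\bar w_1$ has square zero, and $\Omega^2\wedge\alpha$ is a multiple of $d(\theta_{11}\,dz_2\,dw_1\,dw_2\,d\bar w_1)$. Thus $\N(\B)\neq\{0\}$.

Let $\kappa$ be admissible. The closed forms $\gamma=d\bar z_1d\bar z_2\,d\bar w_1d\bar w_2\,\theta_{ab}\theta_{a'b'}$, with $(k,j)=(1,0)$, show that $\kappa=\sum\kappa_{bc}\,d\bar z_b\,d\bar w_c$. Next take $(k,j)=(1,2)$ and the closed form $\gamma=d\bar z_2\,\theta_{12}\theta_{22}\,d\bar w_{3-c}$. We find that $\kappa_{1c}\,dh_{11}\wedge dh_{21}$ is closed, so $\kappa_{1c}$ depends only on the first column $h'$ of the matrix $h$. Likewise $\kappa_{2c}$ depends only on the second column $h''$. Finally, the closed form
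\[\gamma=(d\bar z_2-d\bar z_1)(\theta_{12}-\theta_{11})(\theta_{22}-\theta_{21})\,d\bar w_{3-c}\]
shows that $\kappa_{1c}(h')+\kappa_{2c}(h'')=f(h'+h'')$ for some polynomial $f$. Taking mixed second derivatives shows that $f$ is affine. Since $\kappa$ is homogeneous of degree at least $2$, it vanishes.
\end{proof}

\section{Obstructed branes}\label{obstructed}

We begin with a formula for the defect on a symplectic manifold. For $g=e^ue^\xi\in G_{A'}$, put $\Omega_g=F+\rho(du+ie^\xi\omega)$. If $g$ reduces to an element of $\M(A)$ under a small extension, then
\begin{equation}\label{symplectic defect}
\frac{\Omega_g^{m+1}}{(m+1)!}=-\frac{\Omega^m}{m!}\wedge\Phi(g).
\end{equation}
To see this, apply \eqref{period identity} to $\gamma\wedge g(e^{i\omega})$ for an arbitrary $(n-2)$-form $\gamma$, and use \eqref{symplectic pairing}.

\begin{proof}[Proof of Theorem \ref{murphy}]
We may assume that $Y$ is affine. Introduce new variables for products, sums and imaginary multiples of the old ones; a real multiple is a composite of two imaginary ones. This presents $Y\subset\C^r$ by equations $q_1=\dots=q_m=0$, each of the form
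\[q=l_1+ic\,l_2+l_3l_4,\]
where the $l_a$ are linear forms in $t\in\C^r$ with integer coefficients and $c$ is a nonzero real number.

The K3 lattice contains three orthogonal hyperbolic planes, with standard bases $u_a,v_a$. By surjectivity of the period map \cite{Hu}, there is a K3 surface with a holomorphic symplectic form in the class
\[[\Omega]=u_1+v_1+i(c^{-1}u_2+cv_2).\]
The class $e(t)=l_1u_1+l_2u_2+l_3u_3+l_4v_3$ satisfies $\frac12([\Omega]+e(t))^2=q(t)$. Doing this for each $q_j$ gives $(S_j,\Omega_j,e^j(t))$, where we represent $e^j(t)$ by harmonic forms for a K\"ahler metric. Apply \S\ref{torus} to $M=\prod S_j$ and $\Omega=\sum\Omega_j$, with curvatures defined by $\sum_it_ie_i=\sum_je^j(t)$.

Let $\eta_j$ be the multiple of $\bar\Omega_j$ with $\int_{S_j}\Omega_j\wedge\eta_j=1$. In \eqref{model} we have
\[\delta\Big(\sum t_i\theta_i\Big)=\sum_jdq_j(t)\,\eta_j,\]
where $dq$ is the derivative at $0$. Since $H^{0,1}(M)=0$, it follows that $H^1(\B)=\ker dq=T_0Y$. It also follows that $\sum b_j\eta_j$ is exact precisely when $b$ is in the image of $dq$.

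For a real $1$-form $a$ on $S_j$ we have $\Omega_j\wedge da=\Omega_j\wedge\bar\partial a^{0,1}$, and every complex $4$-form of integral zero is of this form. We can therefore solve
\[\tfrac12\big(\Omega_j+e^j(t)+da_j\big)^2=q_j(t)\,\Omega_j\wedge\eta_j\]
order by order, for real $1$-forms $a_j$ that are power series of order at least $2$ in $(\re t,\im t)$. Define $g(t)=e^ue^\xi$ by
\[u=\sum_i(\re t_i)\theta_i+\sum_ja_j,\qquad\xi=\sum_i(\im t_i)\frac{\partial}{\partial y_i}.\]
Then $\Omega_{g(t)}=\sum_j(\Omega_j+e^j(t)+da_j)$, and $\mu$ takes the linear term of $g(t)$ to $\sum t_i\theta_i$.

Let $t\in\widehat Y(A)$, and let $t'$ be any lift of $t$ to $\C^r\otimes A'$ along a small extension. If $g(t)\in\M(A)$, then \eqref{symplectic defect} gives
\begin{equation}\label{final}
\Phi(g(t'))=-\sum_jq_j(t')\,\eta_j.
\end{equation}
By induction, $t\mapsto[\B\cdot g(t)]$ is therefore a morphism $\widehat Y\to\Def_\B$. It is bijective on tangent spaces.

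To prove smoothness, suppose we are given a lift of $[\B\cdot g(t)]$ to $A'$. Then \eqref{final} is exact, so we can change $t'$ by an element of $\C^r\otimes I$ to achieve $q(t')=0$. By Lemma \ref{reduction}, the given lift is $[\B\cdot g(t')e^x]$ for some $x\in V_0\otimes I$, and this class depends only on $[\mu(x)]\in T_0Y\otimes I$. It is thus the image of $t'+[\mu(x)]\in\widehat Y(A')$. This proves (1).

For (2), take $r=m=1$, with $e(t)=t(u_3+v_3)$ or $e(t)=tu_3$. Then $q=t^2$ or $q=0$, so the first brane is obstructed and the second is not. In both cases the curvature is of type $(1,1)$, and $H^\bullet(\B)$ has the basis $1,\theta,\eta,\theta\eta$. The forms $1$, $\eta$ and $\theta\wedge\eta$ are closed on $Z$, while $H^1(Z;\C)=0$ because the Euler class is nonzero. So the image of $H^\bullet(Z;\C)\to H^\bullet(\B)$ is the same for both branes. By \eqref{symplectic pairing}, the functionals $T_\psi$ are also the same.
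\end{proof}

\begin{rem}
Six is the least dimension of a symplectic manifold with an obstructed compact brane. In dimension four Corollary \ref{four} applies with $\varphi=e^{i\omega}$, and in dimension two $H^2(\B)=0$.
\end{rem}

\end{document}
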